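\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\BH}{\mathbf{H}^3}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A non-proper minimal plane]{A Short Construction of a Non-proper Minimal Plane in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coskunuzer's theorem that a complete, embedded minimal plane in $\BH$ need not be proper. The
plane is the increasing limit of a sequence of minimal graphs in the direction of a rotation. The proof uses only the
maximum principle and textbook elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Colding and Minicozzi \cite{CM}, properness is automatic for complete, embedded minimal surfaces of
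finite topology in $\BR^3$. Meeks and Rosenberg \cite{MR} reached the same conclusion assuming only positive
injectivity radius. Coskunuzer \cite{Co} discovered that the situation in $\BH$ is different. His example is a limit of
least area disks in the complement of infinitely many tunnels, and it is shown to be non-proper by a linking argument.

Two other constructions have appeared since. Coskunuzer, Meeks and Tinaglia \cite{CMT} found planes of any constant mean
curvature $H\in[0,1)$ spiraling between two stable catenoids. Hoffman and White \cite{HW} found a minimal example on
either side of any area minimizing catenoid. These two proofs rest on the Plateau problem, curvature estimates for
stable surfaces, limit laminations, and a study of the hyperbolic catenoids. In this paper, we prove the theorem without
any of these tools.\\

\noindent {\bf Theorem 2.5.} Hyperbolic $3$-space contains a complete, embedded minimal plane which is not properly
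embedded.\\

Here is the idea. We write the angle $\theta$ around a geodesic as a function $u$ of the other two cylindrical
coordinates. Such a graph is always embedded. If $u\to\infty$ at the boundary of its domain, the graph winds around
forever, which makes it both complete and non-proper. To find $u$, we solve Dirichlet problems with boundary values
increasing to infinity, and keep the set where the limit is finite. A single hemisphere shows that this set is nonempty.
We never need to know its shape, and this is why the proof is short.

\subsection{Acknowledgements}

The use of $\theta$-graphs for this problem is due to \cite{CMT} and \cite{HW}, which are the closest earlier works.
Increasing limits of minimal graphs with infinite boundary values go back to Jenkins and Serrin \cite{JS}; see \cite{JW}
for a recent use of the set where such a limit is finite. Del Prete, Manzano and Nelli \cite{DMN} observed that
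rotational Jenkins--Serrin graphs are embedded but not proper, and gave examples with boundary in $\BR^3$. Lemmas 2.1
and 2.2 below are of a standard type (see \cite{DHL,DLR}), and the proof of the first is Korevaar's method \cite{K}. We
prove both of them for completeness.

\section{The Construction}

We use cylindrical coordinates $(r,\theta,z)$ in the upper half space model, where the metric is
$z^{-2}(dr^2+r^2d\theta^2+dz^2)$. Let $Q=\{(r,z) : r>0,\ z>0\}$. Closures and boundaries of subsets of $Q$ are taken in
$Q$, and $D$ and $\dv$ denote the Euclidean gradient and divergence of $Q$.

\begin{defn}
The {\em $\theta$-graph} of a smooth real function $u$ on a subset of $Q$ is the image of the map
$$F_u(r,z)=(r\cos u,\ r\sin u,\ z)\in\BH .$$
\end{defn}

The map $F_u$ is an embedding, since the projection to $(r,z)$ is a smooth left inverse. The area of the graph is
$\int z^{-2}\sqrt{1+r^2|Du|^2}\,dr\,dz$. So the graph is minimal exactly when $u$ is a {\em solution} of the elliptic
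equation
$$\M u:=\dv\left(\frac{r}{z^2}\,\frac{Du}{\sqrt{r^{-2}+|Du|^2}}\right)=0 .$$
We use two standard facts about this equation on open sets $U\Subset Q$.

\begin{itemize}
\item {\em Comparison} \cite[Theorem 10.1]{GT}. If $u,v\in C^2(U)\cap C^0(\overline U)$ satisfy $\M u\geq \M v$ in $U$
and $u\leq v$ on $\partial U$, then $u\leq v$ in $U$. Note that constants are solutions.

\item {\em Regularity} \cite[Chapters 6 and 13]{GT}. A $C^1$ bound for a solution gives bounds for all its derivatives
on compact subsets of $U$. If $\partial U$ and the boundary values are smooth, then a solution in
$C^{2,\alpha}(\overline U)$ is smooth on $\overline U$, and all its derivatives are bounded on $\overline U$ in terms of
its $C^1$ norm and the boundary values.
\end{itemize}

The construction has three steps. We produce an increasing sequence of solutions $u_n$, we pass to the limit, and we
check that the limit graph is complete and non-proper.

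\subsection{The Sequence}

We begin with the gradient estimate, which will serve both for existence and for convergence.

\begin{lem}\label{grad}
Let $U\Subset Q$ be open, let $M>0$, and let $u\in C^\infty(\overline U)$ be a nonnegative solution.
\begin{enumerate}
\item[(a)] If $K\subset U$ is compact, then $|Du|\leq L(U,K,M)$ on $K\cap\{u\leq M\}$.
\item[(b)] If $u\leq M$ on $\overline U$ and $|Du|\leq M$ on $\partial U$, then $|Du|\leq L(U,M)$ on $\overline U$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the graph to the minimal surface $S=\{\theta=u\}$ in the universal cover $Q\times\BR$ of the complement of the
axis. Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $S$, let $A$ be its second fundamental form, and let
$N$ be its upward unit normal. We must bound from below the function
$$J=\langle N,\partial_\theta\rangle=\frac{1}{z\sqrt{r^{-2}+|Du|^2}}>0 .$$
As $\partial_\theta$ is a Killing field, $J$ satisfies the Jacobi equation $\Delta J=(2-|A|^2)J\leq 2J$.

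Fix $h\in C^\infty(Q)$ and let $f=h-\theta$. The norms of $\partial_\theta$ and of the ambient gradient and Hessian of
$f$ do not depend on $\theta$, so they are bounded on $\overline U\times\BR$ by some $C=C(U,h)$. Since $S$ is minimal,
$\Delta f$ is the trace of this Hessian on $TS$, and so $\Delta f\geq -2C$. Splitting $\partial_\theta$ into its tangent
and normal parts gives
$$1=|\partial_\theta f|\leq C|\nabla f|+CJ .$$
Put $c=1/(2C)$, choose $k>0$ with $k^2c^2-2Ck\geq 2$, and let $\eta=e^{kf}-1$. Wherever $J<c$, we have $|\nabla f|>c$,
and hence
$$\Delta\eta=e^{kf}\left(k^2|\nabla f|^2+k\Delta f\right)\geq 2e^{kf}>2\eta .$$
On the other hand, if $\eta/J$ attains a positive maximum $m$ at an interior point, then $\eta-mJ$ has maximum $0$
there, so that $\Delta\eta\leq m\Delta J\leq 2\eta$. Therefore $J\geq c$ at such a point. Since $u\geq0$, we have
$f\leq h$ on $S$, and we conclude that
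\begin{equation}\label{max}
\frac{\eta}{J}\leq \max\left\{\frac1c\max_{\overline U}e^{kh},\ \max_{\partial U}\frac{\eta}{J}\right\}
\quad\text{on } \overline U .
\end{equation}

For (a), take $h$ compactly supported in $U$ and equal to $M+1$ on $K$. Then $\eta\leq0$ on $\partial U$, and
$\eta\geq e^k-1$ on $K\cap\{u\leq M\}$. For (b), take $h\equiv M+1$. Then $e^k-1\leq\eta\leq e^{k(M+1)}$ everywhere, and
$J$ is bounded below on $\partial U$. In both cases, \eqref{max} gives the required lower bound for $J$.
\end{proof}

Next, we choose the domains. Define
$$w=6(r-5)^2+z^3-3z-2,\qquad W=\{w<0\}\subset Q .$$
The function $w$ is convex on $Q$, with minimum $w(5,1)=-4$. As $z^3-3z-2=(z+1)^2(z-2)$, we have $4<r<6$ and $z\leq 2$
on $\overline W$. Thus $W$ is an arch standing on the line $z=0$, away from the axis.

To round off the bottom of the arch, fix a smooth convex function $\psi$ on $\BR$ which vanishes on $(-\infty,0]$, is
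positive on $(0,\infty)$, and has $\psi(1)>4$. Such a function is nondecreasing and unbounded. For $n\geq4$, let
$$w_n=w+\psi(1-nz),\qquad W_n=\{w_n<0\}\subset Q,\qquad \varphi_n=\psi(nz-1).$$
Each $w_n$ is convex, is negative at $(5,1)$, and is positive for small $z$. Hence $W_n\Subset Q$ is a smooth convex
domain, and $Dw_n\neq0$ on $\partial W_n$. The domains $W_n\subset W$ increase with $n$, and $W_n$ agrees with $W$ where
$z\geq 1/n$.

The solid torus generated by $W_n$ is strictly mean convex in $\BH$. In coordinates, this says that
\begin{equation}\label{mc}
\dv\left(\frac{r}{z^2}\frac{Dw_n}{|Dw_n|}\right)
=\frac{r}{z^2|Dw_n|}\left(D^2w_n(\tau,\tau)+\frac{\partial_rw_n}{r}-\frac{2\,\partial_zw_n}{z}\right)>0
\quad\text{on }\partial W_n,
\end{equation}
where $\tau$ is the Euclidean unit tangent. Indeed, $D^2w_n$ is diagonal with entries $12\geq 6z$ and
$6z+n^2\psi''\geq 6z$. Also $\partial_rw_n/r=12-60/r>-3$ and $\partial_zw_n\leq 3z^2-3$. So the sum in parentheses is
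greater than $6z-3-(6z-6/z)=6/z-3\geq0$.

\begin{lem}\label{exist}
For each $n$, there is a solution $u_n\in C^\infty(\overline{W_n})$ with $u_n=\varphi_n$ on $\partial W_n$.
\end{lem}

\begin{proof}
Let $t\in[0,1]$, and suppose that $u$ is a smooth solution with boundary values $t\varphi_n$. By comparison,
$0\leq u\leq m:=\max_{\overline{W_n}}\varphi_n$. Choose $\epsilon>0$ so that $Dw_n\neq0$ and \eqref{mc} hold on the
whole collar $T=\{-\epsilon\leq w_n\leq0\}$. Dividing the numerator and the denominator in $\M$ by $k$, we see that
$$\M(t\varphi_n\pm kw_n)\longrightarrow\pm\dv\left(\frac{r}{z^2}\frac{Dw_n}{|Dw_n|}\right)\quad\text{as }k\to\infty,$$
uniformly on $T$ and in $t$. Fix $k\geq m/\epsilon$, independent of $t$, with $\pm\M(t\varphi_n\pm kw_n)>0$ on $T$. The
inequalities
$$t\varphi_n+kw_n\leq u\leq t\varphi_n-kw_n$$
hold on $\partial T$, and hence on $T$ by comparison. They bound $|Du|$ on $\partial W_n$. By Lemma \ref{grad}(b), $u$
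is bounded in $C^1(\overline{W_n})$ independently of $t$.

By regularity, the set of $t\in[0,1]$ for which a smooth solution exists is therefore closed. It is open by the implicit
function theorem in $C^{2,\alpha}$, because the linearization of $\M$ has no zeroth order term, so that its Dirichlet
problem is uniquely solvable \cite[Theorem 6.14]{GT}. This set contains $0$, so it contains $1$.
\end{proof}

Let $p_0=(5,\frac14)$. This point lies in every $W_n$.

\begin{lem}\label{mono}
We have $0\leq u_n\leq u_{n+1}$ on $\overline{W_n}$, and $u_n(p_0)<\pi$.
\end{lem}

\begin{proof}
By comparison, $u_n\geq0$ for every $n$. At a point of $\partial W_n$ with $z<1/n$, we have $u_n=0\leq u_{n+1}$. Every
other point of $\partial W_n$ lies on $\partial W$ and on $\partial W_{n+1}$, and there
$u_n=\varphi_n\leq\varphi_{n+1}=u_{n+1}$. So $u_n\leq u_{n+1}$ by comparison.

Let $E_n$ be the $\theta$-graph of $u_n$, a compact minimal disk. We have just seen that each point of $\partial E_n$
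has $\theta=0$ or $w=0$. Let $B\subset\BH$ be the open Euclidean half ball of radius $\frac12$ centered at the Cartesian
point $(-5,0,0)$. On $B$ we have $\theta\neq0$, $|r-5|<\frac12$ and $z<\frac12$, so that $w<\frac32-2<0$. Thus
$\partial E_n$ misses $B$. Since $B$ is a hyperbolic half space, and a compact minimal surface in $\BH$ lies in the
convex hull of its boundary, $E_n$ misses $B$ as well.

It follows that $u_n$ never takes the value $\pi$ on the vertical segment going down from $p_0$ to $\partial W_n$. At
the lower end of this segment $w<0$, so $u_n=0$ there. By continuity, $u_n(p_0)<\pi$.
\end{proof}

\subsection{The Limit}

Every compact subset of $\overline W$ lies in $\overline{W_n}$ for large $n$. By Lemma \ref{mono}, we can define
$$u=\lim_{n\to\infty}u_n:\overline W\to[0,\infty].$$
On $\partial W$, we have $u=\lim\psi(nz-1)=\infty$. Hence the set $V=\{u<\infty\}$ is contained in $W$, and it contains
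$p_0$. Let $\Omega$ be the component of $V$ containing $p_0$.

\begin{lem}\label{limit}
The set $\Omega$ is open and simply connected, and $u$ is a smooth solution on $\Omega$. Moreover, $u(p)\to\infty$ as
$p\in\Omega$ tends to any point of $\partial\Omega$.
\end{lem}

\begin{proof}
Let $p\in V$ and $M=u(p)+1$. Take a closed disk $K$ centered at $p$ and an open set $U$ with $K\subset U\Subset W$. For
large $n$, Lemma \ref{grad}(a) gives $|Du_n|\leq L$ on $K\cap\{u_n\leq M\}$, with $L$ independent of $n$. Along a radius
of $K$, the function $u_n$ starts at a value at most $M-1$, so it cannot reach $M$ in distance less than $1/L$. Hence
$0\leq u_n\leq M$ and $|Du_n|\leq L$ on a fixed smaller disk about $p$. This shows that $V$ is open and, by regularity,
that $u_n\to u$ smoothly on compact subsets of $V$. So $\Omega$ is open, and $u$ is a solution there.

Let $\gamma\subset\Omega$ be a simple closed curve. For large $n$, it lies in the convex set $W_n$, and so does the disk
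it encloses. On this disk, $u_n\leq\max_\gamma u$ by comparison. So the disk lies in $V$, and therefore in $\Omega$.
Hence $\Omega$ is simply connected.

Finally, let $q\in\partial\Omega$. As $\Omega$ is a component of the open set $V$, we have $q\notin V$, that is,
$u_n(q)\to\infty$. Since $u\geq u_n$ and $u_n$ is continuous, $\liminf_{p\to q}u(p)\geq u_n(q)$ for all large $n$. So
$u(p)\to\infty$ as $p\to q$.
\end{proof}

\subsection{Completeness and Non-properness}

\begin{thm}
Hyperbolic $3$-space contains a complete, embedded minimal plane which is not properly embedded.
\end{thm}

\begin{proof}
Let $\Sigma=F_u(\Omega)$. By Lemma \ref{limit}, $\Sigma$ is an embedded minimal surface diffeomorphic to $\BR^2$.

Since $r>z$ on $W$, the induced metric on $\Omega$ satisfies
$$\frac{dr^2+dz^2+r^2du^2}{z^2}\ \geq\ \frac{dr^2+dz^2}{z^2}+du^2 .$$
Let $\gamma:[0,1)\to\Omega$ be a path of finite length in this metric. Then $\gamma$ has finite length in the hyperbolic
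half plane $\{z>0\}$, so it converges to a point $q$ with $z>0$ and $r\geq4$. Thus $q\in\overline\Omega$. Also, $u$ has
finite variation along $\gamma$, so it stays bounded. By Lemma \ref{limit}, $q\notin\partial\Omega$, and so
$q\in\Omega$. Hence every divergent path has infinite length, and $\Sigma$ is complete.

Since $Q$ is connected and $\emptyset\neq\Omega\neq Q$, there is a point $q\in\partial\Omega$. Take $p_j\in\Omega$ with
$p_j\to q$. A subsequence of $F_u(p_j)$ converges in $\BH$ to a point of the circle $\{(r,z)=q\}$. This circle misses
$\Sigma$, because $q\notin\Omega$. So $\Sigma$ is not closed in $\BH$, and it is not properly embedded.
\end{proof}

\section{Final Remarks}

Hyperbolic geometry enters through the fact that the mean convex solid generated by $W$ misses the axis and yet contains
a whole half space $B$. Mean convexity lets us push the boundary values to infinity, while $B$ holds the graphs back at
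one point. So one half space does the work of the infinitely many tunnels of \cite{Co}. Like the earlier examples,
$\Sigma$ is stable, since it carries the positive Jacobi field $J$.

The papers \cite{CMT} and \cite{HW} prove more than Theorem 2.5. Both describe the closure of the surface, and
\cite{CMT} also treats nonzero mean curvature. We expect that $\partial\Omega$ is the profile curve of a catenoid, which
would make $\Sigma$ an example of the kind found in \cite{HW}. We neither prove nor use this, and we claim novelty only
for the proof. The argument above also does not address the question, raised in \cite{Co}, of whether a least area plane
in $\BH$ can fail to be proper.

\end{document}
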